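\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QR}{\ensuremath{\mathrm{Q}\mathbb{R}}\xspace}
\newcommand{\fotrinv}{\textsc{FOTRINV}\xspace}
\newcommand{\CoinGame}{\textsc{Coin Game}\xspace}

\title{The Devil's Coin Game is \QR-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players take turns putting identical round coins on a table, without overlap, until one of them has no move and loses. Meijer, de Mesmay, Miltzow, Schaefer and Stade used this puzzle to motivate the class \QR of problems reducible to the first-order theory of the reals. They proved \QR-completeness of a normal form called \fotrinv, and of a packing game in which each player has a private set of tailor-made pieces.

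We show that the coin game itself is \QR-complete on polygonal tables with holes. Thus one fixed convex piece, shared by both players, is enough. The same holds on a round table with finitely many nails in it.

We also sharpen the normal form in two ways. First, it can be turned into a planar monotone game whose winner is unaffected by second-order errors in all operations. Second, \fotrinv stays \QR-complete with a single inversion constraint, which is optimal unless $\mathrm{EXP}=\mathrm{NEXP}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The class \QR consists of the languages that reduce in polynomial time to deciding first-order sentences over the ordered field of real numbers. Meijer, de Mesmay, Miltzow, Schaefer and Stade~\cite{Devil} introduced it to classify \emph{devil's games}, in which two players, the human and the devil, alternately choose from a continuum of moves. We determine the complexity of the game that gave this family its name.

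\subsection{Motivation}

On an empty round table, the first player wins the coin game by taking the center and then copying the opponent. On other tables no such trick is apparent, and this observation is the starting point of~\cite{Devil}.

The closest game shown to be hard there is the \textsc{Packing Game}, played in a polygon with holes. That proof relies on the pieces in three ways. Notches tell each piece where to go, decreasing sizes dictate the order of play, and separate supplies decide who moves what. None of this is available with coins. Every move is open to both players from the start, and a coin affects only its immediate surroundings. We show that the table alone can do all the work.

\subsection{Results and Definitions}

\paragraph{Coins.}
A \emph{coin} is an open disk of diameter $1$. A \emph{nail} is a point that no coin may contain.

\begin{definition}[\CoinGame]
The input is an integer $N$ in unary and a polygon with holes in $[0,N]^2$ with rational vertices, called the \emph{table}. Starting with the human, the players alternately place a coin inside the table, disjoint from all earlier coins. A player without a legal move loses. The question is whether the human has a winning strategy.
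\end{definition}

The unary bound keeps the length of the game polynomial, as the explicit list of pieces does in the \textsc{Packing Game}. Our main result is the following.

\begin{restatable}{theorem}{CoinTHM}\label{thm:coin}
The \CoinGame is \QR-complete, even if the table is a square with triangular holes. It is also \QR-complete on a round table in $[0,N]^2$ with finitely many rational nails.
\end{restatable}

\paragraph{\fotrinv.}
An instance of \fotrinv is a sentence $\exists x_1\forall x_2\exists x_3\dots$ whose matrix is a conjunction of equations $x=1$, $x+y=z$ and $xy=1$. Existential variables range over $[\frac12,2]$ and universal ones over $[\frac34,1]$. All our reductions start from the central theorem of~\cite{Devil}.

\begin{theorem}[\cite{Devil}]\label{thm:source}
Deciding the truth of \fotrinv instances is \QR-complete.
\end{theorem}

\paragraph{Distorted Programs.}
Touching coins compute only approximately. They also transmit only monotone information, and they do so in the plane. The next definition captures these limitations.

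\begin{definition}[Program]
Fix positive rationals $\kappa_H,\kappa_D$. A \emph{program} is a sequence of instructions acting on a list of reals, which is empty at the start and has one entry at the end. Each instruction replaces at most two adjacent entries at a specified place, in one of the following ways.
\begin{itemize}
\item \emph{Zero, drop, copy:} $()\to(0)$, \ $(x)\to()$, \ $(x)\to(x,x)$.
\item \emph{Add, min, max:} $(x,y)$ becomes $(x+y)$, $(\min(x,y))$ or $(\max(x,y))$.
\item \emph{Pick}, by a specified player: $()\to(t,-t)$, or its mirror image $()\to(-t,t)$.
\item \emph{Square pick:} $()\to(-t,\kappa_Ht^2)$ for the human, and $()\to(t,-\kappa_Dt^2)$ for the devil.
\end{itemize}
In a pick of either kind the player chooses $t\in[0,\rho]$, where $\rho>0$ is the \emph{range} of that pick. The human wins if the final entry is nonnegative.
\end{definition}

\begin{definition}[Distortion]
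A \emph{$K$-distortion} is a nondecreasing map $\varphi\colon\R\to\R$ with $|\varphi(x)-x|\le Kx^2$. In a \emph{$K$-distorted version} of a program, every entry passes through its own $K$-distortion before and after every instruction. Each sum is replaced by a function that is nondecreasing in both arguments and within $K(x^2+y^2)$ of $x+y$. The quadratic entry of each square pick is changed by at most $Kt^3$. All these functions are fixed before play.
\end{definition}

\begin{restatable}{theorem}{ProgramTHM}\label{thm:program}
Fix $K,\kappa_H,\kappa_D$. From an instance $\Phi$ of \fotrinv one can compute in polynomial time a program and a rational $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, let the first pick have range at most $\eta/100$, and let all other ranges lie in $[\eta,2\eta]$. Then in every $K$-distorted version, the human has a winning strategy if and only if $\Phi$ is true.
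\end{restatable}

\paragraph{One Inversion.}
Finally, we determine how many nonlinear constraints Theorem~\ref{thm:source} needs.

\begin{restatable}{theorem}{OneTHM}\label{thm:one}
\fotrinv is \QR-complete on instances with exactly one constraint of the form $xy=1$. On instances with no such constraint it is in $\mathrm{EXP}$.
\end{restatable}

\subsection{Discussion and Context}

\paragraph{Position of \QR.}
The class \QR is closed under complement and contains NEXP~\cite{FR,Berman}. So the \CoinGame is unconditionally outside $\mathrm{NP}\cup\mathrm{coNP}$, and the last inversion in Theorem~\ref{thm:one} cannot be removed unless $\mathrm{EXP}=\mathrm{NEXP}$. In contrast, Meiburg~\cite{Meiburg} recently placed real sentences with any fixed number of alternations in the counting hierarchy.

\paragraph{Related Games.}
We know of no earlier hardness result for the coin game. It is a case of \emph{Node Kayles}, in which the players alternately delete a vertex of a graph together with its neighbors, and the last player to move wins. T.~J.~Schaefer~\cite{Schaefer} proved Node Kayles PSPACE-complete on finite graphs. The idea of punishing moves made out of order comes from that proof, but its graphs are far from local. Later hardness results include planar two-color placement games~\cite{BH} and Arc Kayles~\cite{Bonnet}.

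\paragraph{Borrowed Ideas.}
Replacing exact arithmetic by Taylor expansions at a tiny scale is the method of Miltzow and Schmiermann~\cite{MS}, which was applied to packing in~\cite{AMS}. Carrying each value together with its negation is standard for monotone circuits~\cite{Gold}. Crossing two values by way of their sum appears in~\cite{DKMR}, and Lemma~\ref{lem:swap} is a monotone two-player variant. Theorem~\ref{thm:one} adapts the classical reuse of a subformula through a universal quantifier~\cite{FR,Devil}.

\paragraph{What Remains Open.}
Like the containers in~\cite{Devil}, our tables have holes, and our proof needs them. We do not settle the game in a simple polygon, or on a round table whose only obstacles are coins played earlier. We also do not treat identical polygonal pieces.

\subsection{Proof Techniques}

Nails confine the centers of coins to tiny \emph{cells}. A coin pushed toward a neighboring cell leaves less room there, and this transmits a real number. Three difficulties remain.

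\paragraph{Order.}
We string all cells on one chain and add a few isolated positions, so that the chain forms a comb. The Grundy values of this comb show that any move out of order loses (Section~\ref{sec:order}).

\paragraph{Precision.}
A false sentence may fail by a triply exponentially small margin, while every contact between coins causes an error. We let the devil choose the scale $\eps$ of the computation. An honest human is paid a bonus of order $\eps^3$ that covers all errors. A violated constraint costs order $\eps^2$, which is decisive when $\eps$ is small (Section~\ref{sec:programs}).

\paragraph{Curvature.}
The roundness of a coin always gives the next player slightly more room than the linear approximation predicts. Since this can benefit either player, we obtain quadratic terms of both signs (Section~\ref{sec:coin}).

\section{Distorted Programs}\label{sec:programs}

In this section we prove the robust normal form.

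\ProgramTHM*

Constants in $O(\cdot)$ depend only on $K,\kappa_H,\kappa_D$, and $\eta$ is sufficiently small. All operations are nondecreasing in the entries. Hence, when analyzing a strategy of the human, we may lower entries at any time. For the devil we may raise them. A block of instructions \emph{turns a list $x$ into $y$ up to $\Delta$} if the human can force a result at least $y-\Delta$ and the devil can force a result at most $y+\Delta$, entrywise.

\subsection{Swapping and Squaring}

\begin{lemma}\label{lem:swap}
A fixed block turns $(x,y)$ into $(y,x)$ up to $O(r^2)$ whenever $|x|,|y|\le r\le\eta/2$.
\end{lemma}

\begin{proof}
First ignore distortions. With a pick $t_1$ of the devil and a pick $t_2$ of the human, compute
\[
(x)\to(t_1,-t_1,x)\to(t_1,\max(-t_1,x))\to(t_1,-t_2,t_2,\max(-t_1,x))\to(x'',x'),
\]
where $x''=t_1-t_2$ and $x'=\min(t_2,\max(-t_1,x))$. If $t_2=\max(x,0)$, then $x'\ge x$ and $x'+x''\ge0$ for every $t_1\ge0$. If $t_1=\max(-x,0)$, the reverse inequalities hold for every $t_2\ge0$. The mirrored instructions replace $(y)$ by $(y',y'')$. Add the middle entries of $(x'',x',y',y'')$, copy the sum, and add again to get
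\[
(x''+x'+y',\ x'+y'+y'').
\]
The human's choices make this at least $(y,x)$, and the devil's make it at most $(y,x)$.

Now allow distortions, and let one player make these choices. If a pick of the opponent exceeds $2r$, replace it by $2r$. The maximum or minimum that it enters does not change, because the other argument has absolute value at most $r+O(r^2)$. The other entry of the pick changes in the opponent's favor. So we may assume that all entries are $O(r)$, and then the total error is $O(r^2)$.
\end{proof}

\begin{lemma}\label{lem:square}
There are a rational $\kappa>0$ and two fixed blocks that, for $0\le x\le\eta$, turn $(x)$ into $(\kappa x^2)$ and $(-x)$ into $(-\kappa x^2)$, up to $O(x^3)$.
\end{lemma}

\begin{proof}
Use a square pick of the human to compute
\[
(x)\to(x,-t,\kappa_Ht^2)\to(\min(0,x-t),\kappa_Ht^2)\to(\min(0,x-t)+\kappa_Ht^2).
\]
The computed value of $x-t$ has error $O(x^2+(t-x)^2)$. Let $C$ be a large constant. For $t=x-Cx^2$ the minimum is exactly $0$, and the result is $\kappa_Hx^2+O(x^3)$. For every $t\le x+Cx^2$ the result is at most $\kappa_Hx^2+O(x^3)$.

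If $h=t-x>Cx^2$, then the first summand is at most $-h/2$ and the second is at most $\kappa_Hx^2+O(x^3+\eta h)$. Raising both to these bounds shows that the result is at most
\[
-h/2+\kappa_Hx^2+O(x^3+\eta h)\le\kappa_Hx^2+O(x^3).
\]
Exchanging the players and all signs turns $(-x)$ into $(-\kappa_Dx^2)$. Copying and adding brings both coefficients to a common integer multiple $\kappa$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
The variables of $\Phi$ are positive, so its constraints can be written as
\[
x^2=1^2,\qquad (x+y)^2=z^2,\qquad (x+y)^2=x^2+y^2+1^2+1^2.
\]
Split each equation into two \emph{tests} $\sum_i\alpha_i^2-\sum_j\beta_j^2\ge0$. Each $\alpha_i$ and $\beta_j$ is $1$, a variable, or a sum of two variables, and so lies in $[\frac12,4]$.

\paragraph{The Program.}
Lemma~\ref{lem:swap} lets us move copies of entries to any place in the list.
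\begin{enumerate}
\item The devil picks $(\eps,-\eps)$.
\item For each variable $x$, in the order of quantification, create entries $\pm4\eps x$ as follows. If $x$ is existential, the human picks $(t,-t)$. We replace the entry $t$ by $\min(6\eps,t)$, and then add $2\eps$ and $-2\eps$ to the two entries. If $x$ is universal, the devil picks $(-t,t)$. We replace the entry $-t$ by $\max(-\eps,-t)$, and then add $-3\eps$ and $3\eps$.
\item For each test, build a consecutive group of entries $\eps$, $4\eps\alpha_i$ and $-4\eps\beta_j$. Drop all other entries.
\item In each group, apply Lemma~\ref{lem:square} to $\eps$, double the result $c$ times, and add this \emph{bonus} to $4\eps\alpha_1$. Then apply Lemma~\ref{lem:square} to each entry of the group and add the results.
\item Take the minimum over all groups.
\end{enumerate}
Let $L$ be the number of instructions in steps 1--3. The integer $c$ will be a large constant times $L$. We take $\eta_0=2^{-C'L}$ with a still larger constant $C'$. This makes the bonus and all error terms below smaller than $\eps$.

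\paragraph{Errors.}
A pick $t$ in step 2 defines a value of $x$ in its allowed interval by $4\eps x=2\eps+\min(t,6\eps)$ or $4\eps x=3\eps+\min(t,\eps)$, respectively. If $\eps=0$, any allowed value will do. Fix a player who never exceeds the cutoff $6\eps$ or $\eps$. If the opponent exceeds it, one entry is cut off and the other only becomes better for our player.

The intended entries in steps 1--3 have absolute value at most $16\eps$. Each instruction or swap changes the error bound $\Delta$ to at most $2\Delta+O(\eps^2)$. Step 4 has $O(cL)$ instructions, each of which adds $O(\eps^2)$ to the error of the entries that are waiting. So our player can guarantee the intended entries of each group up to $E\eps^2$, where $E=2^{O(L)}+O(cL)$.

Every operation in the computation of the bonus has small relative error. So the human can guarantee a bonus of at least $T=2^{c-1}\kappa\eps^2$, and the devil one of at most $T=2^{c+1}\kappa\eps^2$. With the respective value of $T$, the player can guarantee that the group yields
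\begin{equation}\label{eq:group}
16\kappa\eps^2\Big(\sum_i\alpha_i^2-\sum_j\beta_j^2\Big)+8\kappa\eps\alpha_1T+\kappa T^2
\qquad\text{up to }O(E\eps^3).
\end{equation}

\paragraph{Correctness.}
If $\Phi$ is true, the human follows a strategy that satisfies all tests. Every group then yields at least $(2^{c+1}\kappa^2-O(E))\eps^3$, which is nonnegative by the choice of $c$. Distortions preserve signs, so the human wins.

Suppose $\Phi$ is false. The minimum of the left sides of all tests is continuous. Maximize it over existential variables and minimize it over universal ones, from the inside out. All intervals are compact, so the extrema are attained and continuous in the outer variables. The resulting value is therefore negative, say $-\theta$. Thus the devil can force some test to fail by at least $\theta$, which does not depend on $\eps$. By~\eqref{eq:group} its group yields at most $-16\kappa\theta\eps^2+O((2^c+E)\eps^3)$. The devil wins by choosing $\eps>0$ small enough.
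\end{proof}

\section{Enforcing the Order of Moves}\label{sec:order}

Consider a graph whose vertices are partitioned into possibly infinite cliques $D_1,\dots,D_m$, called \emph{cells}, and single vertices $p_1,\dots,p_m$ and $c_1,\dots,c_m$, called \emph{pendants} and \emph{links}. Assume that $m\ge3$ is odd and that the following hold.
\begin{itemize}
\item[(G1)] The neighborhood of $p_j$ is $D_j$, and that of $c_j$ is $D_j\cup D_{j+1}$, where $D_{m+1}=\emptyset$.
\item[(G2)] For $j<m$, the cell $D_j$ has a \emph{free} vertex, one with no neighbor in any other cell.
\item[(G3)] The cell $D_m$ is a single vertex with no neighbor in $D_1,\dots,D_{m-2}$.
\end{itemize}
In the \emph{ordered game}, the players alternately choose pairwise nonadjacent vertices from $D_1,\dots,D_{m-1}$, in this order. By (G2) this is always possible. The first player wins if $D_m$ can still be played afterwards.

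\begin{lemma}\label{lem:order}
Node Kayles on this graph has the same winner as the ordered game.
\end{lemma}

We use the Sprague--Grundy theorem~\cite{BCG}. The \emph{value} of a position is the least nonnegative integer that is not the value of an option. The value of a disjoint union is the bitwise exclusive or $\oplus$ of the values of its parts. If it is nonzero, some move makes it zero by lowering the value of one part.

\begin{proof}
The \emph{shadow} of a position is obtained by contracting what remains of each cell $D_j$ to a vertex $d_j$ and deleting all edges between cells. A move acts on the shadow as a move of Node Kayles, except that a move in $D_{m-1}$ may additionally delete $d_m$. We call such a move \emph{exceptional}. Using free vertices, every move in the shadow can be made without exception.

\paragraph{Values.}
A component of a shadow is a single vertex, or consists of $n\ge1$ consecutive vertices $d_j$, their pendants, the links between them, and two, one or none of the two outer links. Call these components $A_n$, $B_n$ and $C_n$, respectively, and use the same symbols for their values. Let $A_0$ be a single vertex, and let $B_0,C_0$ be empty. Playing an inner link leaves two isolated pendants, which cancel. Playing an outer link is equivalent to playing the pendant next to it. So the options are as follows.
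\[
\begin{array}{c|c|c}
 & \text{cell move, } i+j=n-1 & \text{other move, } i+j\in\{n-1,n-2\}\\ \hline
A_n & B_i\oplus B_j & A_i\oplus A_j\\
B_n & C_i\oplus B_j & B_i\oplus A_j\\
C_n & C_i\oplus C_j & B_i\oplus B_j
\end{array}
\]
We claim that
\[
A_n=1,\qquad B_n=2\,(n\bmod2),\qquad C_n\in\{1,3\}\ \text{ for }n\ge1.
\]
By induction, all options of $A_n$ are even and include $0$. The only even option of $B_n$ is the cell move with $i=0$, of value $B_{n-1}$, and $1$ is an option. All options of $C_1$ are $0$. For $n\ge2$ the options of $C_n$ include $0$ and $2$, and the only odd one is $C_{n-1}$. This proves the claim.

\paragraph{Safe Positions.}
A component containing both $d_{m-1}$ and $d_m$ is \emph{critical}. It contains $c_m$, so it has type $A$ or $B$. Call a position \emph{safe} if its shadow has value $0$ and no critical component of type $B$. Call it \emph{favorable} if the value is odd, or if it is nonzero and there is no critical component of type $B$.

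Every move from a safe position gives a favorable one. Indeed, an unexceptional move changes the value. A move that is exceptional, or that creates a critical component of type $B$, is a cell move in a component of type $A$. It replaces the value $1$ by an even value, so the total becomes odd.

From a favorable position one can move to a safe one. If there is a critical $B_n$, then $n\ge2$ and the rest has value $1$ or $3$. Playing the first or second pendant leaves $B_0\oplus A_{n-1}=1$ or $B_1\oplus A_{n-2}=3$, as needed. Otherwise, make the value zero by lowering one component. If that component is critical, it has type $A$, and a pendant move lowers it to $0$ without creating type $B$. Since plays are finite, whoever moves from a favorable position wins.

\paragraph{Conclusion.}
After $k<m-1$ moves in the prescribed order, the shadow is $B_{m-k}$. Any move outside $D_{k+1}$ gives an odd value and loses. This includes an exceptional move, which leaves some $C_i$ with $i\ge1$ and two isolated vertices. After $m-1$ moves in order, the first player wins at once if $d_m$ remains. Otherwise only the nonadjacent vertices $p_m,c_m$ remain, and the first player loses.
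\end{proof}

\section{The Coin Game}\label{sec:coin}

We now prove the main theorem.

\CoinTHM*

\paragraph{Proof Overview.}
We introduce skeletons, which are arrangements of touching coins with a small game attached. Section~\ref{sub:table} turns a skeleton into a table with the same winner. Section~\ref{sub:layout} turns a program into a skeleton.

\subsection{\QR-Membership}

Fewer than $2N^2$ coins fit on the table. A first-order formula $\mathrm{Legal}_k$ of polynomial length says that the coin centered at $z_k$ lies on the table and avoids the coins at $z_1,\dots,z_{k-1}$. Let $W_{2N^2}$ be false and put $W_k=\exists z_k\,(\mathrm{Legal}_k\wedge\neg W_{k+1})$. Then $W_1$ has polynomial length and says that the human wins.

\subsection{Skeletons}\label{sub:skeleton}

A \emph{skeleton} is a set of rational points, called \emph{sites}, at pairwise distance at least $1$. It consists of a \emph{chain} $v_1,\dots,v_{m+1}$ and \emph{pendant sites} $v'_1,\dots,v'_m$. Pairs at distance exactly $1$ are \emph{contacts}. The contacts are the pairs $v_jv_{j+1}$, the pairs $v_jv'_j$, and some \emph{rungs}, which form a matching on $v_2,\dots,v_{m-1}$. At $v_j$, we write $a,b,p,\ell$ for the unit vectors toward $v_{j-1}$, $v_{j+1}$, $v'_j$ and the rung partner, if there is one. The human \emph{owns} the sites $v_j$ with odd $j$, and the devil owns the others. We require:
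\begin{itemize}
\item[(S1)] The number $m$ is odd, and the two ends of each rung have different owners.
\item[(S2)] At $v_2,\dots,v_m$ we have $a\ne-b$, and a rational unit vector $s$ is given with $s\cdot a>0$ and $s\cdot b,\ s\cdot p,\ s\cdot\ell<0$.
\end{itemize}

\paragraph{Roles.}
Each of $v_1,\dots,v_m$ is \emph{idle} or \emph{active}. The site $v_1$ is idle, while $v_{m-1}$, $v_m$ and all ends of rungs are active. A contact between active sites is an \emph{output} of the earlier site and an \emph{input} of the later one. At each site we identify inputs and outputs with the unit vectors pointing to the neighbors. An active site may also have \emph{walls}, which are further rational unit vectors.

Write $o\in\langle e,n\rangle$ if $e,n$ are linearly independent and $o=\lambda e+\mu n$ with $\lambda,\mu>0$. For an input $e$ and an output $o$, we call $\lambda$ the \emph{gain} from $e$ to $o$. Every active site except $v_m$ has one of the following roles.
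\begin{center}
\begin{tabular}{lllll}
role & inputs & outputs & walls & condition\\ \hline
wire & $e$ & $o$ & $n$ & $o\in\langle e,n\rangle$\\
splitter & $e$ & $o_0,o_1$ & $n$ & $o_0,o_1\in\langle e,n\rangle$\\
selector & $e_0,e_1$ & $o$ & $n$ & $o\in\langle e_0,n\rangle\cap\langle e_1,n\rangle$\\
adder & $e_0,e_1$ & $o$ & none & $o\in\langle e_0,e_1\rangle$\\
zero & none & $o$ & $n_0,n_1$ & $o\in\langle n_0,n_1\rangle$\\
source & none & $o_0,o_1$ & $n_0,n,n_1$ & $o_k\in\langle n,n_k\rangle$, and $n$ bisects $o_0,o_1$
\end{tabular}
\end{center}
We also allow the output of a wire to point to an idle site. The last requirement is:
\begin{itemize}
\item[(S3)] Every wall $n$ satisfies $s\cdot n<0$ and is not the direction of a contact. The inputs, outputs and walls of a site lie in an open half-plane.
\end{itemize}
Our skeletons will use only finitely many different tuples of such vectors. Moreover, all distances other than contacts will exceed $1$ by an absolute constant. We assume both facts from now on. Constants depend only on these data.

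\paragraph{The Signal Game.}
We describe a coin near a site $v$ by its \emph{displacement} $u$, so its center is $v+u$. Let $w$ be a contact direction. Coins at $v+u$ and $v+w+u'$ overlap exactly if
\begin{equation}\label{eq:coin}
w\cdot(u-u')>\tfrac12|u-u'|^2.
\end{equation}
A wall $n$ stands for a nail at $v+n/2$. The coin avoids it exactly if
\begin{equation}\label{eq:nail}
n\cdot u\le|u|^2.
\end{equation}

At a source, let $u(t)$ be the small displacement that touches the nail $n$ and satisfies $(o_1-o_0)\cdot u(t)=2t$. Then $o_1\cdot u(t)=t+O(t^2)$ and $o_0\cdot u(t)=-t+O(t^2)$. Each source has a small \emph{range} $\rho$ for which $u(\rho)$ is rational. Its nail $n_1$ is moved to $v+u(\rho)+n_1/2$. Thus $u(t)$ avoids all three nails for $0\le t\le\rho$.

In the \emph{signal game}, the owners of the sources choose their parameters $t\in[0,\rho]$ in chain order. This defines \emph{canonical} coins at the active sites before $v_m$, in order.
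\begin{itemize}
\item A source has displacement $u(t)$, and a zero has displacement $0$.
\item A wire or splitter touches its nail and its canonical input coin.
\item An adder touches both canonical input coins.
\item A selector has two candidates, each touching the nail and one canonical input coin. It takes the one with smaller $o\cdot u$.
\end{itemize}
Along the circle around a selector's nail, the distances to both input coins decrease as $o\cdot u$ grows. So the chosen candidate overlaps neither. By the implicit function theorem, each of these tangency problems has a unique small solution, which is analytic in the input displacements. Hence all canonical displacements are at most $2^{O(m)}$ times the largest range. The human wins the signal game if the canonical coin at $v_{m-1}$ does not overlap the coin centered at $v_m$.

\subsection{From a Skeleton to a Table}\label{sub:table}

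\begin{lemma}\label{lem:table}
There is a constant $\xi>0$ with the following property. Given a skeleton with all ranges at most $\xi^{(m+4)m}$, one can compute in polynomial time a table of either kind in Theorem~\ref{thm:coin} on which the coin game has the same winner as the signal game.
\end{lemma}

We first show how four nails cut out a small region and one isolated position next to it.

\begin{lemma}\label{lem:four}
Let $0\le R,\sigma\le\frac1{100}$ and $\tau=\sqrt{1/4-\sigma^2}$. Put nails at $(R+\sigma,\pm\tau)$, $(R+2\sigma+\frac12,0)$ and $(-R-\frac12,0)$. If a coin with center $u$ avoids them and $|u|\le\frac1{50}$, then $u=(R+2\sigma,0)$ or $|u|\le3R$. Conversely, the coin at $(R+2\sigma,0)$ and all coins with $|u|\le R\sigma$ avoid them.
\end{lemma}

\begin{proof}
Write $u=(R+\sigma+X,y)$ and $d=|X|-\sigma$. Avoiding the first two nails means $X^2-\sigma^2\ge2\tau|y|-y^2$. The right side lies between $|y|/2$ and $|y|$. Thus $d\ge0$ and $|y|\le2d(|X|+\sigma)\le d/10$.

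If $X\ge0$, the third nail gives $d\le d^2+y^2\le2d^2$, so $d=y=0$. If $X<0$, the fourth gives $d-2R\le(d-2R)^2+y^2$. For $d>3R$ this would imply $d/3<2d^2$, which is false. So $d\le3R$ and $|u|=|(R-d,y)|\le3R$.

For the converse, $|u|\le R\sigma$ implies $X^2-\sigma^2\ge R\sigma\ge|y|$. The remaining conditions are immediate.
\end{proof}

The next fact says that a coin wedged between two obstacles cannot move toward a third coin lying between them.

\begin{lemma}\label{lem:cone}
Let $o\in\langle e_0,e_1\rangle$. Every sufficiently small vector $d$ with $e_0\cdot d,\ e_1\cdot d\le|d|^2$ satisfies $o\cdot d\le0$. This holds uniformly under small perturbations of $o,e_0,e_1$.
\end{lemma}

\begin{proof}
By independence, one of the products $e_k\cdot d$ has absolute value at least $c|d|$, for a constant $c>0$. For small $d$ it is then at most $-c|d|$, and it outweighs the other product.
\end{proof}

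\begin{proof}[Proof of Lemma~\ref{lem:table}]
Take a square or disk of diameter $O(m)$ that contains all sites with a margin of $2$. We first use nails and replace them by holes at the end.

\paragraph{Filling the Table.}
There is a constant $\delta>0$ such that a coin whose center is at least $\frac1{100}$ from all sites contains a disk of radius $\delta$ at distance at least $\frac12+\delta$ from all sites. Otherwise, by compactness, some coin would be covered by finitely many closed disks of its own size, with disjoint interiors and with other centers. This is impossible, since a coin minus finitely many tangency points is connected.

Put a nail at every point of $\delta\Z^2$ inside the table that is at least $\frac12+\delta$ from all sites. Now every legal center is within $\frac1{100}$ of a site.

\paragraph{Cells, Links and Pendants.}
Let $\xi$ be a sufficiently small rational constant. Move each $v'_j$ by $\xi^{m+1}$ toward $v_j$, and move $v_{m+1}$ by the same amount toward $v_m$. Move each idle site by $-\xi^{m+2}(a+b)$, taking $a=0$ at $v_1$. This moves it away from its chain neighbors.

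Apply Lemma~\ref{lem:four} around every site, with $s$ as the first coordinate axis. We may assume that neither axis is parallel to a contact. Where $s$ is undefined, use any such rational axes. The parameters at $v_j$ are
\[
\sigma_j\in[\xi^j,2\xi^j]\quad(2\le j\le m),\qquad R_j=\xi^{(m+3)j}\quad(2\le j<m),
\]
with $\sigma_j$ and the corresponding $\tau$ rational. All other parameters are $0$.

Add the nails for the walls. Finally let $h=\xi^{(m+3)m}$. For each output $o$ of a site $v$, add two \emph{caps}: nails at $v+(\frac12+h)o^\pm$, where $o^\pm$ are rational unit vectors at a small constant angle $\pm\omega$ from $o$. We choose $\omega$ so that (S3) remains true with the vectors $o^\pm$ counted as walls.

Each nail placed for a site $v$ is within $O(\xi)$ of a point $v+n/2$, where $n$ comes from a finite list and is not a contact direction. So it does not affect the positions left at other sites, which are all within $O(\xi)$ of those sites. The filling nails do not affect them either. As $s\cdot n<0$, walls and caps do not affect the isolated position at their own site. Hence the legal centers are exactly:
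\begin{itemize}
\item a set $D_j$ within distance $3R_j$ of $v_j$, for $1\le j\le m$;
\item the points $c_{j-1}=v_j+(R_j+2\sigma_j)s$ for $2\le j\le m$, and $c_m=v_{m+1}$;
\item the points $p_j=v'_j$.
\end{itemize}
The coin game is Node Kayles on the overlap graph of these centers.

\paragraph{Checking (G1)--(G3).}
We use~\eqref{eq:coin}, with displacements measured from the original sites. Cells have displacement $O(\xi^{m+2})$. So $p_j$ overlaps all of $D_j$, and $c_m$ overlaps $D_m$. By (S2), the link $c_{j-1}$ advances toward $v_{j-1}$ by order $\xi^j$, so it overlaps all of $D_{j-1}$. It clearly overlaps all of $D_j$. It retreats from every other contact by order $\xi^j$, while no position at those sites advances toward it by more than $O(\xi^{j+1})$. In particular, consecutive links do not overlap. This gives (G1), and (G3) is clear.

An idle cell overlaps no other cell, since $R_k\le\xi^{m+3}$ for all $k$. For active cells, first observe what the caps do. They force $o^\pm\cdot u\le|u|^2+h$. If $o\cdot u\ge0$, one of the left sides is at least $|u|\sin\omega$, so $|u|=O(h)$. Thus no position in a cell advances toward an output by more than $O(h)$.

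Now let $v_j$ be active with $j<m$. By (S3), some unit vector $f$ has positive product with all its inputs, outputs, walls and caps. The displacement $-R_j\sigma_jf$ is legal and retreats from all active neighbors by order $R_j\sigma_j$. Earlier neighbors advance by $O(h)$, and later ones by at most $3\xi^{(m+3)(j+1)}$. Both amounts are $O(\xi R_j\sigma_j)$. So this position is free, which gives (G2).

\paragraph{Canonical Play.}
By Lemma~\ref{lem:order}, it remains to show that the winner of the signal game wins the ordered game. That player follows a winning strategy, plays canonical coins at active sites, and plays arbitrarily at idle sites. If the opponent plays displacement $u'$ at a source, the player reads it as the parameter $t\in[0,\rho]$ nearest to $t'=(o_1-o_0)\cdot u'/2$. Canonical displacements are at most $h$, so they avoid all nails.

Consider an active site of the opponent, with canonical displacement $u$ and actual displacement $u+d$. We claim that $o'\cdot d\le0$ for every direction $o'$ close to one of its outputs. By (S1), its inputs belong to our player and hold canonical coins. If a nail or coin touches the canonical coin in direction $e$, then avoiding it implies $e\cdot d\le|d|^2$. Except at a source, the claim now follows from Lemma~\ref{lem:cone}.

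At a source with $t'=t$, the vector $d$ is a nonpositive multiple of $n$, and the claim is clear. If $t'>t=\rho$, apply Lemma~\ref{lem:cone} for $o_1$ to the nails $n$ and $n_1$. For $o_0$, apply it to the nail $n$ and the vector $o_0-o_1$, whose product with $d$ is negative. The case $t'<t=0$ is symmetric.

By the claim, the opponent's actual coin is at least as far from our player's next canonical coin as the opponent's canonical coin is. So our player's canonical moves are always legal. If our player is the human, the same argument shows that $v_m$ can be played. If our player is the devil, the canonical coin at $v_{m-1}$ blocks it.

\paragraph{Holes.}
Replace each nail by a tiny triangle with a vertex at the nail. For a nail near $v+n/2$, let the triangle extend in directions within $45^\circ$ of $n$. Then its points are no closer than the nail to any legal center near $v$. All other distances between nails and legal centers exceed $\frac12$ by a constant. So the legal centers do not change. There are polynomially many nails, all of polynomial bit length. Hence the triangles can be made disjoint from each other and from the boundary with polynomial bit length.
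\end{proof}

\subsection{From a Program to a Skeleton}\label{sub:layout}

\begin{lemma}\label{lem:layout}
There are constants $K,\kappa_H,\kappa_D$ such that, from any program, one can compute in polynomial time a skeleton whose signal game is a $K$-distorted version of the program. The sources correspond to the picks and have the same ranges. These may be chosen freely subject to the conditions of Lemma~\ref{lem:table}.
\end{lemma}

The proof occupies this subsection. We assemble the skeleton from finitely many tiles. These do not depend on the input, so it is enough to prove that they exist.

\paragraph{Rational Directions.}
Identify the plane with $\mathbb C$, and let $\Omega$ be the group of squares of rational unit vectors. It is dense in the circle and contains $\pm1$ and $(-7+24\mathrm i)/25$. All contact directions will lie in $\Omega$. Since $|1+z^2|=2|\mathrm{Re}\,z|$ for $|z|=1$, sums and differences of two elements of $\Omega$ have rational length. So bisectors are rational, and any nonparallel $e,o\in\Omega$ form a wire of gain $1$ with the rational wall $(o-e)/|o-e|$.

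For integers $x,y,z$ with $z$ odd, put $\chi((x+\mathrm iy)/z)=x+y\bmod2$. This map is additive, and it equals $1$ on every rational unit vector. We will have $\chi(v_1)=0$. Then the human owns exactly the chain sites with $\chi=0$, and the ends of every rung have different owners. Translating a gadget by $1$ exchanges its owners.

\paragraph{Junctions.}
Each rung lies in a gadget that we now describe, with coordinates multiplied by $25$. A \emph{branch} is the path
\[
(0,0),\quad(24,7),\quad(31,31)+k(15,20)\quad(0\le k\le10).
\]
Its first three pendant sites are $(0,25)$, $(49,7)$ and $(16,51)$. The others have offsets $(20,-15)$ for odd $k$ and $(-20,15)$ for even $k\ge2$. We use the images of the branch under the following maps of $(x,y)$:
\[
\text{north }(-x,25+y),\quad\text{south }(-x,-25-y),\quad\text{west }(-25-y,-x),\quad\text{east }(32+x,\pm(24+y)).
\]
A \emph{junction} has a \emph{cross} at $(0,0)$ and a \emph{fork} at $(25,0)$, joined by a rung. The chain passes through the fork along the two east branches, in either direction. The pendant site of the fork is $(50,0)$. For the cross there are two types.
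\begin{itemize}
\item \emph{Type I.} The chain runs from south to north, and the pendant site is $(-25,0)$. Put $(z_1,z_2,z_3)=(a,\ell,b)$.
\item \emph{Type II.} The chain runs from west to north, and the pendant site is $(0,-25)$. Put $(z_1,z_2,z_3)=(a,b,\ell)$.
\end{itemize}
All intended contacts have length $25$, and all other distances are at least $30$. Within a branch this is read off from the coordinates. Between branches, use that the standard branch has $x\ge0$ everywhere and $y\ge7$ except at its root.

The contacts of a junction form a tree, so we may perturb their directions independently. Keep the rung horizontal and move all directions into $\Omega$, as follows.
\begin{itemize}
\item At the cross, put $z_1,z_2,z_3,p$ at angles $0,\gamma,2\gamma,3\gamma$ from $z_1$, in their rotational order. Here $\gamma=90^\circ-\vartheta$ for a small $\vartheta>0$. Then any $s$ close to the angle $-3\vartheta/2$ satisfies (S2).
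\item At the fork, turn $p$ by a small angle $\vartheta'$ toward $b$. If $b$ points upward, any $s$ close to the angle $-90^\circ+\vartheta'/2$ from the horizontal satisfies (S2), and also $s\cdot(b-\ell)<0$. The other case is symmetric.
\item At the first three sites of each branch, make $a,b,p$ positively span the plane, which implies (S2). This already holds except at the roots next to the cross. There we turn $p$ slightly away from the second site of the branch.
\item At the other sites, make $a\ne-b$. There the chain is nearly straight and $p$ is within $20^\circ$ of a normal, so any $s$ close to the direction of $a-p$ works.
\end{itemize}
We also allow reflections of junctions in the horizontal axis.

A fork can be a wire of gain $1$ from $a$ to $\ell$, or from $\ell$ to $b$. A cross of type II can be an adder. A cross of type I can be a wire of gain $1$ from $a$ to $\ell$. With a wall between $z_3$ and $-z_1$, it can be a splitter or a selector. With outer walls close to $z_2$ and $z_3$, it can be a source. A site without a rung can be a zero, with walls close to $b$. In all cases (S3) holds. Indeed, each wall is a positive multiple of some $o-\lambda a$, is close to or between outputs, or is the wall in direction $b-\ell$ checked above. At sites without a rung we choose $p$ different from the walls.

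\paragraph{Corners.}
A \emph{corner} is a junction without the fork, its pendant site and its branches. Its cross is a wire from $a$ to $b$, and these enclose the angle $2\gamma$ or $\gamma$.

Corners correct the gains. Every gain $\lambda$ of a splitter, selector or adder belongs to an input $e$ and an output $o$ at angle $\gamma$ or $2\gamma$, and $|o-\lambda e|$ is rational. Then $|o-\lambda^{-1}e|=\lambda^{-1}|o-\lambda e|$ is rational too. So a corner of the same angle can have gain $1/\lambda$. We put such corners after the outputs of splitters and adders, and before the inputs of selectors. The two gains of an adder are equal by symmetry, so one corner suffices there.

A corner can also have an arbitrarily large gain $\Lambda$, by taking its wall close to $-a$. After one output of each source we put two corners of angle $\gamma$, with gains $\Lambda$ and $1/\Lambda$. Both have the same owner as the source. We fix $\Lambda$ at the end, since it does not affect the positions of the sites.

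\paragraph{Tiles.}
Draw the program from left to right on a square grid. Between consecutive columns, each entry of the list occupies a row, in order. A tile consists of one square or two vertically adjacent squares. It is empty, performs an instruction other than a square pick, or passes one entry to the same or an adjacent row. A square pick is a fixed arrangement in three columns, starting in an odd one: make an ordinary pick, copy its first entry, and add the last two entries.

Between instructions, keep the $k$-th entry in row $4k$. Entries can be shifted simultaneously, so each instruction needs $O(1)$ columns. The last column just passes the final entry.

The chain runs up the odd columns and down the even ones, turning in extra tiles at the top and bottom. We call its part in a column the \emph{spine}. For each entry leaving a column, the chain makes an excursion into the next column, called a \emph{finger}. The finger stops to the left of the next spine. Its way out is active and its way back is idle. Within a tile, the spine passes the incoming fingers before it makes its own. Rungs are placed as follows.
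\begin{itemize}
\item \emph{Pass.} The tip of the incoming finger is a cross, joined to a fork on the spine. Both are wires. The chain is active from the fork into the outgoing finger.
\item \emph{Add, min, max.} The first incoming finger is treated as in a pass. The tip of the second is a fork, joined to a cross further along the spine. This cross is an adder, a selector of the human, or a selector of the devil, respectively.
\item \emph{Copy.} The incoming finger is treated as in a pass. The chain then reaches a cross that is a splitter, makes the first outgoing finger, and returns to a fork. The rung joins these two sites across the mouth of that finger. The chain is active again from the fork into the second outgoing finger.
\item \emph{Pick.} This is a copy tile with no incoming finger and with a source in place of the splitter. Either output can serve as $o_1$.
\item \emph{Zero, drop.} An active stretch starts at a zero, or ends at an idle site, respectively.
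\end{itemize}
Corners are inserted as described above. All other sites on active stretches are wires of gain $1$, and the remaining sites are idle. The chain starts at the bottom of the first column. The site $v_m$ lies where the last finger would leave the last column.

\paragraph{Realizing the Tiles.}
Draw each tile with smooth curves that meet only in junctions and corners, which we draw as points. Let the curves leave these points along straight segments in the directions of the branches. Reflections and the two directions through a fork provide every cyclic order in which two strands can touch without crossing. Let the curves cross the tile boundary perpendicularly at standard rational points, called \emph{ports}. By adding meanders, make every curve between two of these special points have tangents in all directions.

Scale the drawing by a large integer $S$, so that the ports lie in $48\Z^2$. At each port put a site, in the middle of a short, nearly straight piece of chain that depends only on the direction of travel. Then $\chi=0$ at all ports, including $v_1$ and $v_m$, which gives (S1). Put each cross at a nearest point of $48\Z^2$ or $48\Z^2+1$, according to its intended owner.

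It remains to connect these gadgets exactly. Fix a finite set $\Omega_0=-\Omega_0\subset\Omega$. Let it contain $1$, $(-7+24\mathrm i)/25$, all directions used in gadgets, and three disjoint sets that are $0.1^\circ$-dense in the circle. It generates a lattice containing all sites placed so far.

Follow a curve from its initial gadget with unit steps, taken cyclically from the three dense sets. Let each step deviate from the tangent by about half a degree, toward the side on which the curve lies. The curvature is $O(1/S)$, so the walk stays within distance $O(1)$ of the curve. It misses its target by a lattice vector of length $O(1)$. There are finitely many such vectors, so the error is a sum of $O(1)$ elements of $\Omega_0$, independently of $S$.

Insert each summand $w$ as an extra step at a place where the tangent is close to $w$, between two steps different from $w$. Such a place exists because any three consecutive original steps are distinct. Now the walk ends exactly at its target. It still stays within $O(1)$ of the curve, its steps are within $1^\circ$ of the tangent, and consecutive steps differ. We may also choose its first and last steps to differ from the adjoining steps of the gadgets.

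Attach pendant sites nearly perpendicularly, on alternating sides. If the sides prescribed at the two ends do not match, put two consecutive pendant sites on the same side and tilt each by $15^\circ$ away from the other. Condition (S2) holds as on the straight part of a branch.

On a nearly straight stretch, all unintended distances exceed $1$. Near a gadget, the walks continue within the separated quadrants of their branches. All other parts are far apart when $S$ is large. So every assembly of tiles is a skeleton. There are finitely many tiles, which gives the uniformity assumed in Section~\ref{sub:skeleton}.

\paragraph{First-Order Behavior.}
Define the \emph{signal} on an output $o$ as $o\cdot u$ at a site of the human, and as $-o\cdot u$ at a site of the devil. At a wire it determines the canonical displacement. The entries of the list are the signals at the ports of the outgoing fingers.

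Consider a wire with $o=\lambda e+\mu n$ and displacement $u$. Let its predecessor have displacement $u'$ and output $o'=-e$. Equality in~\eqref{eq:coin} and~\eqref{eq:nail} gives
\begin{equation}\label{eq:wire}
o\cdot u=-\lambda\,o'\cdot u'+\tfrac\lambda2|u-u'|^2+\mu|u|^2.
\end{equation}
The owners alternate, so to first order the signal is multiplied by the gain. The same holds for splitters and for both candidates of a selector. An adder gives the sum of its input signals times its gain, to first order. A selector takes the smaller candidate signal for the human and the larger one for the devil.

The corners cancel all gains. Hence pass, copy and pick tiles act by analytic maps $x+O(x^2)$ on their intended outputs. The add tile is an analytic map $x+y+O(x^2+y^2)$. The min and max tiles are exact up to maps $x+O(x^2)$ on their inputs and output, and the zero tile is exact. These maps are increasing near $0$, where all signals stay. We extend them to all arguments by clamping the arguments to a small fixed interval. As there are $O(1)$ columns per instruction, one constant $K$ bounds all distortions.

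\paragraph{Second-Order Behavior.}
In the arrangement for a square pick, the linear terms of the second entry cancel. So this entry is $\kappa^*t^2+O(t^3)$, and $\kappa^*$ is rational by implicit differentiation. We determine its sign for large $\Lambda$.

Let a signal $x$ enter the corner of gain $\Lambda$. At both special corners, the products of $u$ with the input and the output have absolute values $|x|$ and $\Lambda|x|$, in some order and up to $O(x^2)$. So at both, the coefficient of $x^2$ in $|u|^2$ is $Q+O(\Lambda)$, where $Q=\Lambda^2/\sin^2\gamma$. Moreover, $\mu=\Lambda+O(1)$ at the first corner and $\mu=1+O(1/\Lambda)$ at the second.

Sum the quadratic terms of~\eqref{eq:wire}, each multiplied by the later gains, and count them in favor of the owner of the source. Up to $O(\Lambda)$, the first corner contributes $\frac12Q+Q$ and the second contributes $Q$. The wire after the second corner has the other owner and contributes $-\frac12Q$. The wires between the corners contribute $O(\Lambda^2)/\Lambda$. All other contributions are independent of $\Lambda$.

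The total is $2Q+O(\Lambda)$. So for a large constant $\Lambda$, we have $\kappa^*>0$ for the human and $\kappa^*<0$ for the devil. Call these values $\kappa_H$ and $-\kappa_D$, and choose $K$ after $\Lambda$.

\paragraph{The Last Site.}
The site $v_{m-1}$ is a wire of the devil, so its displacement satisfies $|u|=O(|o\cdot u|)$. By~\eqref{eq:coin}, its coin overlaps the coin at $v_m$ exactly if $o\cdot u>0$. This happens exactly if the final signal is negative. The proof of Lemma~\ref{lem:layout} is complete. \qed

\subsection{\QR-Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:coin}]
Membership was shown above. Let $\Phi$ be an instance of \fotrinv. Apply Theorem~\ref{thm:program} with the constants of Lemma~\ref{lem:layout}, and build the skeleton of the resulting program. Put $\eta=\min(\eta_0,\frac12\xi^{(m+4)m})$. Using the rational parametrization of the circle, choose ranges as in Theorem~\ref{thm:program} whose endpoints $u(\rho)$ are rational of polynomial bit length. Then $\Phi$ is true if and only if the human wins the signal game. By Lemma~\ref{lem:table}, this holds if and only if the human wins the coin game on the resulting table. Hardness follows from Theorem~\ref{thm:source}.
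\end{proof}

\section{One Inversion Suffices}

We finish with the second sharpening of Theorem~\ref{thm:source}.

\OneTHM*

\begin{proof}
Start with any instance and let $J=[\frac12,\frac32]$. For now we allow linear inequalities with polynomially bounded integer coefficients.

\paragraph{Shrinking the Range.}
Rewrite all constraints in terms of $\hat x=(1+x)/2\in[\frac34,\frac32]$. An existential variable $x$ is replaced by $\hat x$. A universal one is kept, and $\hat x$ is defined from it by a linear equation. The constraint $xy=1$ becomes $1/\hat x+1/\hat y=2$, and these reciprocals lie in $J$. We obtain linear constraints and inversions $u_jv_j=1$, for $1\le j\le q$, with all variables in $J$.

\paragraph{Sharing the Inversion.}
Append the quantifiers $\forall z_1,\dots,z_q\in[\frac34,1]\ \exists u,v\in J$. Put $\tau_k=4z_k-3\in[0,1]$ and $\delta_j=1-\tau_j+\sum_{k\ne j}\tau_k$. Replace the inversions by
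\[
uv=1,\qquad |u-u_j|\le\delta_j,\qquad |v-v_j|\le\delta_j\qquad(1\le j\le q).
\]
When $\tau$ is the $j$-th unit vector, this forces $u_jv_j=1$. Conversely, suppose all inversions hold. Since $\delta_j+\delta_k\ge2$ for $j\ne k$, at most one $\delta_j$ is below $1$. Choose $(u,v)=(u_j,v_j)$ for that $j$, or $(1,1)$ if there is none. All other inequalities hold because $J$ has length $1$.

\paragraph{Removing the Inequalities.}
We use new innermost existential variables in $[\frac12,2]$. The constant $\frac12$ is defined by $w+w=1$. The condition $x\in J$ is expressed by $x+\frac12=x'$. For $x,y\in J$, we compute their average by adding $\frac12$ to each, halving each, adding the results, and subtracting $\frac12$. All intermediate values lie in $[\frac12,2]$. For $x,y\in J$, the inequality $x\le y$ holds exactly if $x+r=y+\frac12$ for some $r\in[\frac12,2]$.

Write each linear inequality as a comparison of two sums of variables and ones. Add equally many ones to both sides, and split some of them into two halves, so that both sides have $2^k$ terms. Then compare the two averages. Dummy variables restore the alternation of quantifiers. This proves hardness, and membership is inherited from \fotrinv.

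\paragraph{No Inversion.}
Without inversions, every subformula obtained by deleting leading quantifiers defines a convex set. So each universal quantifier can be restricted to the two endpoints of its interval. Expanding these choices gives a linear program of exponential size, which can be solved in exponential time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} M.~Abrahamsen, T.~Miltzow and N.~Seiferth. Framework for $\exists\R$-completeness of two-dimensional packing problems. \emph{TheoretiCS} 3, 2024.

\bibitem{BCG} E.~R.~Berlekamp, J.~H.~Conway and R.~K.~Guy. \emph{Winning Ways for Your Mathematical Plays}. Academic Press, 1982.

\bibitem{Berman} L.~Berman. The complexity of logical theories. \emph{Theoretical Computer Science} 11:71--77, 1980.

\bibitem{Bonnet} \'E.~Bonnet. Arc Kayles is PSPACE-complete. arXiv:2609.23777, 2026.

\bibitem{BH} K.~Burke and R.~A.~Hearn. PSPACE-complete two-color planar placement games. \emph{International Journal of Game Theory} 48(2):393--410, 2019.

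\bibitem{DKMR} M.~G.~Dobbins, L.~Kleist, T.~Miltzow and P.~Rz\k{a}\.zewski. $\forall\exists\R$-completeness and area-universality. In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2018.

\bibitem{FR} M.~J.~Fischer and M.~O.~Rabin. Super-exponential complexity of Presburger arithmetic. \emph{SIAM--AMS Proceedings} 7:27--41, 1974.

\bibitem{Gold} L.~M.~Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News} 9(2):25--29, 1977.

\bibitem{Meiburg} A.~Meiburg. $\exists\R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

\bibitem{Devil} L.~Meijer, A.~de Mesmay, T.~Miltzow, M.~Schaefer and J.~Stade. Devil's games and \QR: Continuous games complete for the first-order theory of the reals. arXiv:2512.02779, 2025.

\bibitem{MS} T.~Miltzow and R.~F.~Schmiermann. On classifying continuous constraint satisfaction problems. \emph{TheoretiCS} 3, Article 10, 2024.

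\bibitem{Schaefer} T.~J.~Schaefer. On the complexity of some two-person perfect-information games. \emph{Journal of Computer and System Sciences} 16(2):185--225, 1978.

\end{thebibliography}

\end{document}
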